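\documentclass[10pt]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{observation}{Observation}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\E}{\mathcal{E}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\BF}{\mathbb{F}}
\newcommand{\si}{\sigma}
\newcommand{\ep}{\varepsilon}
\newcommand{\sign}{\mathrm{sign}}

\begin{document}

\title[]{Linear codes via 3D discrete Ihara-Selberg function,\\ and Feynman's formula for all graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We write the weight enumerator of each linear code over each finite field as the Ihara-Selberg function of a directed 3-hypergraph, which is constructed in polynomial time and whose worst-case size has optimal order. Loebl obtained such a formula for binary codes in dimension 4. Dimension 2 is impossible unless $\mathrm{NP}=\mathrm{RP}$, even with arbitrary signs in the factors. For the Ising partition function, however, closed walks suffice: the planar formula of Feynman and Sherman holds for every finite graph, with the same walks and new explicit signs. For codes with sparse parity checks we also give a convergent product, whose radius is optimal in the binary case.
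\end{abstract}

\maketitle

\section{Introduction}
\label{sec.intro}

Let $\CC\subset \BF_q^n$ be a linear code, given as the kernel of a {\em parity-check matrix} $H$ with $\|H\|$ non-zero entries. We take a variable $x_{i,\alpha}$ for each coordinate $i$ and each $\alpha\in\BF_q\setminus\{0\}$, and we consider the weight enumerator in its multivariate form
$$
W_{\CC}(x)=\sum_{c\in\CC}\ \prod_{i:\,c_i\neq 0}x_{i,c_i}.
$$
The enumerator with real weights $w(1),\ldots,w(n)$ arises from the substitution $x_{i,\alpha}:=z^{w(i)}$.

A {\em directed $k$-hypergraph} $D=(V,A)$ consists of a finite set $V$ and a set $A$ of ordered $k$-tuples of distinct elements of $V$, the {\em hyperedges}. A {\em labelling} $\ell$ assigns to each hyperedge either a variable or the constant $1$. The {\em $k$-dimensional discrete Ihara-Selberg function} $IS_D(\ell)$ is a formal product over the prime circulations of $D$, which for $k=2$ are the aperiodic closed walks (Definition \ref{def.is}). We only use {\em proper} labellings (Definition \ref{def.proper}); for these, each coefficient of the product is a finite sum.

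Loebl \cite{L} proved that the weight enumerator of a binary linear code is, up to the sign, the 4-dimensional Ihara-Selberg function of a hypergraph which can be constructed in polynomial time. He suggested that this may extend to prime fields. We show that

\medskip\noindent
{\em dimension 3 is enough, over every finite field and with no sign, and neither the dimension (unless $\mathrm{NP}=\mathrm{RP}$) nor the worst-case order of the size of our hypergraph can be lowered.}

\medskip\noindent
The precise statements follow; the proofs are in subsections \ref{sub.pm} and \ref{sub.popt}.

\begin{theorem}
\label{thm.main}
Fix $k\geq 3$ and a prime power $q$. Given a parity-check matrix $H$ of a linear code $\CC\subset\BF_q^n$, $n\geq 2$, one can construct in polynomial time a directed $k$-hypergraph $D$ with
$O(\min\{n+\|H\|,\ n^2/\log n\})$
hyperedges and a proper labelling $\ell$, which uses each variable exactly once, so that
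$$
W_{\CC}(x)=IS_D(\ell).
$$
\end{theorem}

To get the formulation with real weights, give weight $w(i)$ to the hyperedges labelled $x_{i,\alpha}$ and weight $0$ to the others.

\begin{theorem}
\label{thm.opt}
Fix a prime power $q$.
\begin{enumerate}
\item[(a)] For each fixed $k\geq2$ and all large $n$ there is a linear code $\CC\subset\BF_q^n$ such that each properly labelled directed $k$-hypergraph with $IS_D(\ell)=W_\CC(x)$ has $\Omega(n^2/\log n)$ hyperedges.
\item[(b)] Unless $\mathrm{NP}=\mathrm{RP}$, no polynomial time algorithm constructs from each $H$ a properly labelled directed graph $D$ with $W_\CC(x)=\prod_\gamma(1\pm\ell^\gamma)$, even if the sign of each factor may be chosen arbitrarily. Here $\gamma$ ranges over the aperiodic closed walks of $D$, and $\ell^\gamma$ is the product of the labels along $\gamma$.
\end{enumerate}
\end{theorem}

In spite of (b), the dimension can be lowered to 2 in the case which motivated \cite{L}.

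\subsection{Motivating Example: Ising partition function of a non-planar graph}
\label{sub.is}
Let $G=(V,E)$ be a finite simple graph with edge variables $x_e$. We let $\E_G(x)$ be the sum of $\prod_{e\in E'}x_e$ over the sets $E'\subset E$ in which all degrees are even. This is the weight enumerator of the cycle space of $G$, and by van der Waerden \cite{vdW} it is the Ising partition function up to a change of variables and an elementary factor.

Closed walks are taken up to cyclic shifts. A closed walk is {\em aperiodic} if it does not arise by repeating a shorter one, and it is {\em reduced} if no step is immediately followed, in the cyclic order, by the opposite step along the same edge. Let $\R(G)$ be the set of the aperiodic reduced closed walks of $G$, each identified with its reverse. For a walk $\gamma$ we write $|\gamma|$ for its length and $x^\gamma$ for the product of the variables along it, with multiplicities.

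Feynman conjectured and Sherman \cite{S} proved that a {\em plane} graph satisfies
$\E_G(x)=\prod_{\gamma\in\R(G)}(1-(-1)^{\mathrm{rot}(\gamma)}x^\gamma)$,
where $\mathrm{rot}$ is the Whitney index. With other signs, planarity is not needed.

\begin{theorem}
\label{thm.fey}
Let $G$ be any finite simple graph, with a linear order and an orientation of its edges. Then
$$
\E_G(x)=\prod_{\gamma\in\R(G)}\bigl(1+\ep(\gamma)x^\gamma\bigr),
$$
where $\ep(\gamma)\in\{-1,1\}$ is given by Definition \ref{def.eps}. This sign depends only on $\gamma$ and on the order and orientation of the edges used by $\gamma$, and it can be computed in $O(|\gamma|^2)$ steps.
\end{theorem}

\subsection{Continuation of the Example: convergence and the logarithm}
\label{sub.log}
The purpose of a product formula is to give access to the logarithm. Let us order the edges of $\BZ^d$ lexicographically by their midpoints, and orient them in the positive coordinate directions. Then $\ep$ is invariant under translations, and we obtain the free energy at high temperature as a sum over closed walks. For the cubic 3D lattice the range is $|z|<1/5$.

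\begin{corollary}
\label{cor.free}
Let $d\geq2$, let $G_N$ be the subgraph of $\BZ^d$ induced by $\{1,\ldots,N\}^d$, and give all edge variables the same real value $z$, $|z|<1/(2d-1)$. Then
$$
\lim_{N\to\infty}N^{-d}\log\E_{G_N}(z)=\sum_{\gamma}\log\bigl(1+\ep(\gamma)z^{|\gamma|}\bigr),
$$
where the sum is over the translation classes of $\R(\BZ^d)$ and converges absolutely.
\end{corollary}

The product of Theorem \ref{thm.main} is formal, as is the one in \cite{L}. For general codes we get a convergent product over closed walks by allowing some of the walks to be left out.

\begin{theorem}
\label{thm.conv}
Let $r\geq3$ and let $\CC\subset\BF_q^n$ have a parity-check matrix $H$ with at most $r$ non-zero entries in each row. Let $\gamma$ range over the aperiodic closed walks of the directed graph with one vertex and with one loop for each variable $x_{i,\alpha}$. There are numbers $\ep_H(\gamma)\in\{-1,0,1\}$, computable in polynomial time from $H$ and $\gamma$, such that
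$$
W_\CC(x)=\prod_\gamma\bigl(1+\ep_H(\gamma)x^\gamma\bigr).
$$
The product converges absolutely, to a non-zero value, for all complex $x$ satisfying
\begin{equation}
\label{eq.rad}
\sum_{\alpha\neq0}|x_{i,\alpha}|\leq\tan\frac{\pi}{4(r-1)}\qquad(i=1,\ldots,n).
\end{equation}
For $q=2$ and each $r\geq 3$ this constant is best possible: with any larger one, some such $W_\CC$ is not equal throughout the resulting domain to any absolutely convergent product of factors $1\pm(\text{non-constant monomial})$.
\end{theorem}

We do not claim that the constant is optimal for $q>2$.

\subsection{Bass' theorem}
\label{sub.bass}
We use the theorem of Bass \cite{B} (see also \cite{BL,FZ}) in the following form.

\begin{theorem}[Bass' theorem]
\label{thm.ba}
Consider a directed graph with finitely many vertices, in which loops and countably many parallel arcs are allowed. Let each arc carry a weight which is a formal power series with zero constant term, and assume that only finitely many weights have a term of any given degree. Let $M_{uv}$ be the total weight of the arcs from $u$ to $v$. Then
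$$
\det(I-M)=\prod_\gamma(1-y^\gamma),
$$
where $\gamma$ ranges over the aperiodic closed walks and $y^\gamma$ is the product of the weights along $\gamma$.
\end{theorem}

Indeed, both sides have logarithm $-\sum_{m\geq1}\mathrm{tr}(M^m)/m$, because each closed walk is a power of a unique aperiodic one, and an aperiodic closed walk of length $l$ has $l$ different cyclic shifts.

\subsection{Main contribution}
\label{sub.mma}
The closest earlier result is the theorem of Loebl \cite{L} quoted above. His product runs over the circulations which satisfy a feasibility condition depending on a linear order of the vertices, and his hyperedges carry signs. We prove a Bass theorem in every dimension which needs no such condition (Theorem \ref{thm.b}). For $k=4$ our function and his are the same power series, since both are equal to $\det(I-A(D,y))$. Thus Theorem \ref{thm.main} contains the main theorem of \cite{L}. Our proofs do not use the results of that paper.

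Loebl and Ryt\'{\i}\v{r} \cite{LR} wrote binary weight enumerators as 3-dimensional permanents, and ordinary permanents as 3-dimensional determinants. Ryt\'{\i}\v{r} \cite{R} gave geometric representations of codes over prime fields. In view of Valiant's universality of the permanent \cite{V}, the mere existence of a 3-dimensional determinant for $W_\CC$ is to be expected. What section \ref{sec.geom} adds is the form $I-A$ with a proper labelling, the absence of signs, and the optimal size.

For a graph of genus $g$, the polynomial $\E_G$ was known to be a linear combination of $4^g$ products over closed walks \cite{L1,C}, and reduced walks were used in \cite{SKZ} to bound it from above. Theorem \ref{thm.fey} gives a single exact product. One of its ingredients, cancellation by reversing a closed piece of a walk, is standard in the planar theory, see \cite{S,He,Li}.

Barvinok and Regts \cite{BR} proved for prime $q$ that $W_\CC\neq0$ when $x_{i,\alpha}=z_i$ and $|z_i|\leq 0.46/((q-1)r\sqrt{c})$, where $c$ bounds the number of non-zero entries in a column of $H$. Theorem \ref{thm.conv} enlarges this region and removes $c$. For cycle spaces of graphs, the disk of radius $\tan\frac{\pi}{4(r-1)}$ was shown to be free of zeros in \cite{GGH}. Analyticity criteria which do not depend on the number of spins in an interaction go back to \cite{GM,HS,I}.

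\medskip

In section \ref{sec.geom} we write weight enumerators as determinants of hypermatrices. Section \ref{s.kbt} defines the Ihara-Selberg function, states the Bass theorem for it and derives Theorems \ref{thm.main} and \ref{thm.opt}. That Bass theorem is proved in section \ref{s.proof}. The last two sections prove Theorems \ref{thm.fey} and \ref{thm.conv}; they are independent of sections \ref{sec.geom}--\ref{s.proof}.

\section{Representation of codes by directed hypergraphs}
\label{sec.geom}

\subsection{Hypermatrices and their determinants}
\label{sub.hyp}
Let $k\geq2$. As in \cite{L,LR}, the determinant of an array $M$ indexed by $V^k$ is
$$
\det(M)=\sum_{\si_1,\ldots,\si_{k-1}}\ \prod_{j=1}^{k-1}\sign(\si_j)\prod_{v\in V}M_{(\si_1v,\ldots,\si_{k-1}v,v)},
$$
where the $\si_j$ range over the permutations of $V$. The array $I$ has entry $1$ at each $(v,\ldots,v)$ and $0$ elsewhere. If $D=(V,A)$ is a directed $k$-hypergraph with variables $y=(y_a)_{a\in A}$, then $A(D,y)$ has entry $y_a$ at each $a\in A$ and $0$ elsewhere.

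\begin{definition}
\label{def.conf}
A {\em configuration} in $D$ is a tuple $\Gamma=(X,\si_1,\ldots,\si_{k-1},f)$, where $X$ is a finite set of {\em points}, the $\si_j$ are permutations of $X$, and $f:X\to V$ is a map such that
$$
a(\xi):=\bigl(f(\si_1\xi),\ldots,f(\si_{k-1}\xi),f(\xi)\bigr)\in A\qquad\text{for each }\xi\in X.
$$
We let
$$
|\Gamma|=|X|,\qquad y^\Gamma=\prod_{\xi\in X}y_{a(\xi)},\qquad \sign(\Gamma)=(-1)^{|X|}\prod_{j=1}^{k-1}\sign(\si_j).
$$
An {\em isomorphism} of configurations is a bijection of their points which respects $f$ and each $\si_j$. We call $\Gamma$ {\em simple} if $X\subset V$ and $f$ is the inclusion. The empty configuration is allowed.
\end{definition}

\begin{observation}
\label{o.det}
$\det(I-A(D,y))=\sum_{\Gamma\text{ simple}}\sign(\Gamma)y^\Gamma$.
\end{observation}
\begin{proof}
Multiply out each term of the determinant, and let $X$ be the set of those $v$ at which the entry of $-A(D,y)$ is chosen. In a non-zero term all the $\si_j$ fix each vertex outside $X$, and their restrictions to $X$ form a simple configuration.
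\end{proof}

\begin{definition}
\label{def.proper}
For a labelling $\ell$ we obtain $A(D,\ell)$ and $\ell^\Gamma$ by the substitution $y_a:=\ell(a)$. The labelling is {\em proper} if there is a constant $K$ such that $|\Gamma|\leq K\deg\ell^\Gamma$ for each configuration $\Gamma$.
\end{definition}

Linearity of the code plays no role in the main result of this section. By a {\em circuit} we mean a Boolean circuit in which each gate is an arbitrary function of two earlier wires.

\begin{theorem}
\label{thm.main1}
Fix $k\geq3$. Let $S\subset\{0,1\}^N$ contain the zero vector. From a circuit with $s$ gates which decides membership in $S$ one can construct in polynomial time a directed $k$-hypergraph $D$ with $O(N+s)$ hyperedges and a proper labelling $\ell$, which uses each of $x_1,\ldots,x_N$ exactly once, so that
$$
\det(I-A(D,\ell))=\sum_{c\in S}\prod_{i=1}^Nx_i^{c_i}.
$$
\end{theorem}

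The proof occupies the next two subsections.

\subsection{Circuits as systems of equations}
\label{sub.eq}
An {\em equation} will always have the form $u=v_1+\cdots+v_m$, where $0\leq m\leq3$ and the unknowns $u,v_1,\ldots,v_m$ are distinct. Addition is that of the integers, the empty sum is $0$, and $u$ is called the {\em head}.

\begin{lemma}
\label{l.eq}
In the situation of Theorem \ref{thm.main1} one can construct in polynomial time a system with $O(N+s)$ equations and unknowns, among them $u_1,\ldots,u_N$, such that
\begin{enumerate}
\item restriction to $(u_1,\ldots,u_N)$ is a bijection from the $0$-$1$ solutions onto $S$;
\item for some constant $K'$, each unknown is at most $K'(u_1+\cdots+u_N)$ in each non-negative solution.
\end{enumerate}
\end{lemma}
\begin{proof}
Negate each wire which has value $1$ on the zero input, and adjust the gates accordingly. The input wires do not change. Now each gate maps $(0,0)$ to $0$, and the output is $0$ exactly on $S$.

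Take an unknown for each wire, with $u_1,\ldots,u_N$ for the inputs. For each gate $g=\varphi(a,b)$ add four new unknowns $p_{10},p_{01},p_{11},o$ and the equations
$$
a=p_{10}+p_{11},\qquad b=p_{01}+p_{11},\qquad o=p_{10}+p_{01}+p_{11},\qquad g=\sum_{(i,j):\,\varphi(i,j)=1}p_{ij}.
$$
Finally add the equation saying that the output is $0$.

In a $0$-$1$ solution the third equation allows at most one $p_{ij}$ to be $1$. Hence $p_{ij}=1$ if and only if $(a,b)=(i,j)$. So each pair $a,b\in\{0,1\}$ extends to exactly one $0$-$1$ solution of the four equations, and in it $g=\varphi(a,b)$. This proves (1). In a non-negative solution each of $p_{ij},o,g$ is at most $a+b$, and (2) follows by induction along the circuit.
\end{proof}

\subsection{Systems of equations as determinants}
\label{sub.det}
\begin{proof}[Proof of Theorem \ref{thm.main1}]
We start from the system of Lemma \ref{l.eq} and proceed in two steps.

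{\bf Step 1.} For each unknown $u$ we add a {\em twin} $u'$ and $t_u$ copies of the equation $u=u'$. The number $t_u\in\{k-1,k\}$ will be chosen in Claim 3. Properties (1) and (2) are preserved, and each unknown now occurs in at least $k-1$ equations.

{\bf Step 2.} The vertices of $D$ are the pairs $(u,Q)$ such that the unknown $u$ occurs in the equation $Q$. The vertices with the same $u$ form the {\em block} of $u$. Let $\pi$ be a permutation of the vertices whose cycles are the blocks. Two vertices are {\em neighbours} if they belong to the same equation and exactly one of them is its head. The hyperedges are the tuples
$$
(v',\pi v,\pi^2v,\ldots,\pi^{k-2}v,v),\qquad v'\text{ a neighbour of }v.
$$
The $k$ entries are distinct, since the block of $v$ has at least $k-1$ elements and does not contain $v'$. There are $O(N+s)$ hyperedges. For each $i\leq N$ choose a vertex $v_i$ in the block of the twin $u_i'$. It has exactly one neighbour, so exactly one hyperedge ends with $v_i$. This hyperedge gets the label $x_i$. All remaining hyperedges get the label $1$.

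\medskip
{\bf Claim 1.} {\em In each configuration $\Gamma$, the number $|f^{-1}(v)|$ has a constant value $\nu(u)$ on the block of each unknown $u$. The numbers $\nu(u)$ solve the system, and $\ell^\Gamma=\prod_ix_i^{\nu(u_i)}$.}

By the form of the hyperedges, $f(\si_2\xi)=\pi f(\xi)$ for each point $\xi$; here we use $k\geq3$. So $\si_2$ maps $f^{-1}(v)$ injectively into $f^{-1}(\pi v)$, and going around the block we get the first assertion. Further, $f(\si_1\xi)$ is a neighbour of $f(\xi)$. For each equation, $\si_1$ therefore maps the points over its head injectively to the points over its right-hand side, and vice versa. Hence the equation holds. Finally, $a(\xi)$ has label $x_i$ exactly when $f(\xi)=v_i$, and $\nu(u_i')=\nu(u_i)$. This proves Claim 1.

Claim 1 and property (2) show that $\ell$ is proper.

\medskip
{\bf Claim 2.} {\em The map $\Gamma\mapsto\nu$ is a bijection from the simple configurations onto the $0$-$1$ solutions.}

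A simple configuration clearly gives a $0$-$1$ solution. Conversely, let a $0$-$1$ solution $\nu$ be given. Then $X$ must be the union of the blocks with $\nu(u)=1$, and $\si_{j+1}$ must be the restriction of $\pi^j$ to $X$ for $1\leq j\leq k-2$. Each vertex of $X$ has exactly one neighbour in $X$, and $\si_1$ must exchange the two. These data do form a configuration. This proves Claim 2.

\medskip
{\bf Claim 3.} {\em The numbers $t_u$ can be chosen so that each simple configuration has sign $1$.}

In the configuration of Claim 2, a block of size $b$ in $X$ contributes the factor
$$
\beta(b)=(-1)^{b+(b-1)\binom{k-1}{2}}
$$
to $(-1)^{|X|}\prod_{j\geq2}\sign(\si_j)$. The permutation $\si_1$ has one transposition for each equation whose head has value $1$. Suppose that before Step 1 the unknown $u$ occurred in $b_u$ equations and was the head of $h_u$ of them. Then $\sign(\Gamma)$ is the product of
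$$
(-1)^{h_u+t_u}\beta(b_u+t_u)\beta(t_u)
$$
over the original unknowns $u$ with $\nu(u)=1$. The ratio $\beta(b+1)/\beta(b)=\pm1$ does not depend on $b$, so the displayed number changes its sign when $t_u$ grows by one. We choose $t_u$ so that it is $1$. This proves Claim 3.

\medskip
The theorem follows from Observation \ref{o.det}, the three claims and property (1).
\end{proof}

\section{$k$D analogue of Bass' theorem}
\label{s.kbt}

\subsection{Prime circulations}
\label{sub.prime}
Let $\Phi$ be the free group with generators $g_1,\ldots,g_{k-1}$. It acts on the points of each configuration by $g_j\xi=\si_j\xi$. The {\em view} from a point $\xi$ is the function
$$
F_\xi:\Phi\to V,\qquad F_\xi(g)=f(g\xi).
$$

\begin{definition}
\label{def.is}
A {\em circulation} is a non-empty configuration on which $\Phi$ acts transitively. It is {\em prime} if distinct points have distinct views. Let $\Delta(D)$ be the set of the isomorphism classes of prime circulations in $D$. The {\em $k$-dimensional discrete Ihara-Selberg function} of $D$ is
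$$
IS_D(y)=\prod_{\Gamma\in\Delta(D)}\bigl(1+\sign(\Gamma)y^\Gamma\bigr).
$$
For a proper labelling $\ell$ we define $IS_D(\ell)$ by the same product with $\ell^\Gamma$ in place of $y^\Gamma$.
\end{definition}

There are finitely many isomorphism classes of each size, so both products are well-defined formal power series. For $k=2$ a circulation is a closed walk, it is prime exactly when the walk is aperiodic, and its sign is $-1$. So we recover the product of Theorem \ref{thm.ba}. For $k=4$ our points correspond to the connectors of \cite{L}, a notion credited there to Moffatt, and the cycles of $\si_1,\si_2,\si_3$ correspond to the connector cycles. If there are $m$ such cycles then $\sign(\Gamma)=(-1)^m$, as in \cite{L}. In the language of symbolic dynamics, $\Delta(D)$ is the set of the finite orbits of a subshift of finite type over $\Phi$, and for $\Phi=\BZ$ the next theorem is the formula of Bowen and Lanford \cite{BL}. We prove it in section \ref{s.proof}.

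\begin{theorem}
\label{thm.b}
For each $k\geq2$ and each directed $k$-hypergraph $D$ we have $\det(I-A(D,y))=IS_D(y)$. If $\ell$ is a proper labelling, then also $\det(I-A(D,\ell))=IS_D(\ell)$.
\end{theorem}

\subsection{Proof of Theorem \ref{thm.main}}
\label{sub.pm}
Encode $c\in\BF_q^n$ by $N=n(q-1)$ bits, where the bit $(i,\alpha)$ is $1$ if and only if $c_i=\alpha$. Let $S$ be the set of the encodings of the codewords. It contains the zero vector, and its generating polynomial is $W_\CC(x)$. By Theorems \ref{thm.main1} and \ref{thm.b} it suffices to construct a small circuit for $S$.

As $q$ is fixed, an operation in $\BF_q$ costs $O(1)$ gates. With $O(n)$ gates we check that the input encodes some vector $c$, and we compute its entries. Testing $Hc=0$ directly takes $O(\|H\|)$ more gates.

For the other bound we use the method of Lupanov \cite{Lu}. We may assume that $n\geq q$ and, after Gaussian elimination, that $H$ has at most $n$ rows. Split the coordinates into $\lceil n/b\rceil$ groups of size at most $b=\lfloor\log_qn\rfloor$. In each group evaluate all of the at most $q^b\leq n$ linear forms, each from a form with one term less. Each entry of $Hc$ is then a sum of $\lceil n/b\rceil$ of these values. In total this takes $O(n^2/\log n)$ gates. \qed

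\subsection{Proof of Theorem \ref{thm.opt}}
\label{sub.popt}
(a) Isolated vertices do not affect $IS_D$, so a hypergraph with at most $m$ hyperedges may be assumed to have its vertices in $\{1,\ldots,km\}$. There are at most $qn$ labels. Hence such hypergraphs give at most $(qn(km)^k+1)^m$ different functions. On the other hand $W_\CC$ determines $\CC$, and there are at least $q^{\lfloor n^2/4\rfloor}$ linear codes of length $n$, namely the graphs of the linear maps $\BF_q^{\lfloor n/2\rfloor}\to\BF_q^{\lceil n/2\rceil}$. If $m\leq n^2$ hyperedges suffice for all of them, then taking logarithms gives $m=\Omega(n^2/\log n)$.

(b) Suppose that such an algorithm exists. The signs disappear modulo $2$, so Theorem \ref{thm.b} gives
$$
W_\CC(x)\equiv\det(I-A(D,\ell))\pmod 2.
$$
All non-zero coefficients of $W_\CC$ are $1$. Hence the degree of this determinant over $\BF_2$ is the largest Hamming weight $\mu$ of a codeword. Substitute $x_{i,\alpha}:=\lambda_{i,\alpha}z$, where the $\lambda_{i,\alpha}$ are independent and uniform in a field of characteristic $2$ with between $2n$ and $4n$ elements. The resulting ordinary determinant is a polynomial in $z$ which can be computed in polynomial time. Its degree is at most $\mu$. Its coefficient of $z^\mu$ is a non-zero polynomial of degree $\mu\leq n$ in the $\lambda_{i,\alpha}$, and by the Schwartz-Zippel lemma it vanishes with probability at most $1/2$. So the question whether $\mu$ is at least a given number is in $\mathrm{RP}$.

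Now take an oriented graph $(V,E)$ and the code $\{(\phi(u)-\phi(v))_{(u,v)\in E}:\phi\in\BF_q^V\}$. Here $\mu$ is the largest number of edges whose ends get different colours in a colouring by $q$ colours. Our question thus includes the maximum cut problem if $q=2$, and $q$-colourability if $q\geq3$. These problems are NP-complete \cite{GJ}, hence $\mathrm{NP}=\mathrm{RP}$. \qed

\section{Proof of $k$D analogue of Bass' theorem}
\label{s.proof}

Let $\K_n$ be the finite set of all configurations with $X=\{1,\ldots,n\}$. We evaluate
$$
Z=\sum_{n\geq0}\frac1{n!}\sum_{\Gamma\in\K_n}\sign(\Gamma)y^\Gamma
$$
in two ways. The first one is the familiar Fredholm expansion of a determinant. For a transposition $\tau=(\xi\,\eta)$ of two points, let $\tau\Gamma$ be obtained from $\Gamma$ by replacing $\si_1$ with $\tau\circ\si_1$.

\begin{lemma}
\label{l.swap}
If $f(\xi)=f(\eta)$, then $\tau\Gamma$ is a configuration with the same monomial as $\Gamma$ and with the opposite sign. If moreover $F_\xi=F_\eta$, then each point has the same view in $\tau\Gamma$ as in $\Gamma$.
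\end{lemma}
\begin{proof}
Since $f\circ\tau=f$, no hyperedge $a(\zeta)$ changes. This gives the first part.

For $g\in\Phi$ let $T_g$ be the bijection of $V^\Phi$ defined by $(T_gF)(h)=F(hg)$. Then $T_gT_{g'}=T_{gg'}$, and the views in $\Gamma$ satisfy $F_{g\zeta}=T_gF_\zeta$. Denote by $g*\zeta$ the action of $\Phi$ in $\tau\Gamma$, and keep the letter $F$ for the views in $\Gamma$. By assumption $F_{\tau\zeta}=F_\zeta$ for all $\zeta$. Hence the identity
$$
F_{g*\zeta}=T_gF_\zeta\qquad\text{for all }\zeta
$$
holds for each generator $g$. The elements $g$ for which it holds form a subgroup, so it holds for all $g\in\Phi$. Evaluating it at $1\in\Phi$ we get $f(g*\zeta)=F_\zeta(g)$, as required.
\end{proof}

\begin{proposition}
\label{p.first}
$Z=\det(I-A(D,y))$.
\end{proposition}
\begin{proof}
If $\Gamma\in\K_n$ and $f$ is not injective, let $\tau$ exchange the lexicographically first pair of points with the same image. By Lemma \ref{l.swap}, $\Gamma\mapsto\tau\Gamma$ is an involution which cancels these terms. The configurations with injective $f$ are the simple configurations of size $n$, each with its points numbered in all $n!$ ways. Now use Observation \ref{o.det}.
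\end{proof}

\begin{proposition}
\label{p.second}
$Z=IS_D(y)$.
\end{proposition}
\begin{proof}
Call a configuration {\em separated} if distinct points have distinct views. If $\Gamma\in\K_n$ is not separated, let $\tau$ exchange the lexicographically first pair of points with the same view. By Lemma \ref{l.swap} the same pair is selected in $\tau\Gamma$. So we again have an involution, and these terms cancel.

Isomorphisms preserve views. Hence a separated configuration has no non-trivial automorphism, and its isomorphism class has exactly $n!$ members in $\K_n$. Thus $Z$ is the sum of $\sign(\Gamma)y^\Gamma$ over the isomorphism classes of separated configurations.

The $\Phi$-orbits of a separated configuration are pairwise non-isomorphic prime circulations. Conversely, the map $\xi\mapsto F_\xi$ identifies a prime circulation with an orbit of the maps $T_g$ in $V^\Phi$, in such a way that $\si_j$ becomes $T_{g_j}$ and $f$ becomes evaluation at $1$. So two prime circulations which share a view are isomorphic, and a disjoint union of pairwise non-isomorphic prime circulations is separated.

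We conclude that the classes of separated configurations correspond to the finite subsets of $\Delta(D)$. The sign and the monomial are multiplicative under disjoint unions, and so $Z$ is the expansion of the product $IS_D(y)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.b}]
The first identity follows from Propositions \ref{p.first} and \ref{p.second}. Each monomial on either side, before any cancellation, is $y^\Gamma$ for a configuration $\Gamma$. If $\ell$ is proper, then the terms of degree $d$ after the substitution $y_a:=\ell(a)$ come from the finitely many terms of degree at most $Kd$ in $y$. Hence the substitution preserves the identity.
\end{proof}

\section{Back to the Example: Feynman's formula for all graphs}
\label{s.fey}

Let the edges of $G$ be ordered and oriented; walks may traverse them in both directions. A {\em route} is a walk with a specified first and last vertex in which no two consecutive steps use the same edge. It may have length $0$, and then it is {\em trivial}. A {\em round trip} is a non-trivial route whose two ends coincide; its first and last edge may be equal. We write $\bar p$ for the reverse of a route or of a step $p$.

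\begin{observation}
\label{o.rev}
No non-trivial route, and no reduced closed walk, is equal to its reverse.
\end{observation}
\begin{proof}
Otherwise its steps would satisfy $a_{c-i}=\bar a_i$ for some integer $c$ and all $i$, with cyclic indices in the case of a closed walk. For $i=\lfloor c/2\rfloor$ we get $a_i=\bar a_i$ or $a_{i+1}=\bar a_i$, and both are impossible.
\end{proof}

\subsection{The signs}
\begin{definition}
\label{def.s}
The sign $s(p)\in\{-1,1\}$ of a route $p$ from $u$ to $v$ is defined by recursion on its length.
\begin{enumerate}
\item If $p$ is trivial, then $s(p)=1$.
\item If $p$ is a round trip, then $s(p)=1$ if its sequence of edges is lexicographically smaller than that of $\bar p$, and $s(p)=-1$ otherwise.
\item If $u\neq v$, let $e$ be the largest edge at $u$ which is used by $p$. Deleting the $m$ traversals of $e$ cuts $p$ into routes $p_0,\ldots,p_m$. We let $s(p)=(-1)^{m-1}\prod_is(p_i)$ if $p_0$ is trivial, and $s(p)=(-1)^m\prod_is(p_i)$ otherwise.
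\end{enumerate}
\end{definition}

By Observation \ref{o.rev}, $s(\bar p)=-s(p)$ for each round trip. Hence in each subgraph of $G$ and at each vertex $u$,
\begin{equation}
\label{eq.round}
\sum_{p\text{ round trip at }u}s(p)x^p=0.
\end{equation}

\begin{definition}
\label{def.eps}
Let $\gamma$ be a reduced closed walk and let $e$ be its largest edge, oriented from $u$ to $w$. Deleting the $m$ traversals of $e$ cuts $\gamma$ into non-trivial routes $p_1,\ldots,p_m$ with ends in $\{u,w\}$. For such a route we let $s_e(p)=s(\bar p)$ if $p$ goes from $w$ to $u$, and $s_e(p)=s(p)$ otherwise. We define
$$
\ep(\gamma)=(-1)^{m-1}\prod_{i=1}^ms_e(p_i).
$$
\end{definition}

A piece $p_i$ is a round trip exactly when the traversals of $e$ before and after it have opposite directions. So the number of such pieces is even. Reversal changes $s_e$ on these pieces only, and therefore $\ep$ is well defined on $\R(G)$. Each application of rule (3) deletes at least one step, so the computation of $\ep(\gamma)$ handles $O(|\gamma|)$ routes and takes $O(|\gamma|^2)$ steps.

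\subsection{Correlations as sums over routes}
For $u\neq v$ let $\E_G^{uv}$ be the generating polynomial of the edge sets whose vertices of odd degree are exactly $u$ and $v$, and let $\E_G^{uu}=\E_G$. The power series $g_G(u,v)=\E_G^{uv}/\E_G$ is the spin correlation of the Ising model. It is symmetric in $u$ and $v$.

\begin{proposition}
\label{p.corr}
$g_G(u,v)=\sum_ps(p)x^p$, where $p$ ranges over all routes from $u$ to $v$ in $G$.
\end{proposition}
\begin{proof}
If $u=v$, both sides are $1$ by (\ref{eq.round}). For $u\neq v$ we use induction on the number of edges. If $u$ is isolated, both sides vanish. Otherwise let $e=\{u,w\}$ be the largest edge at $u$, and let $G'=G-e$ and $g'=g_{G'}$. We have $\E_G^{uv}=\E_{G'}^{uv}+x_e\E_{G'}^{wv}$ and $\E_G=\E_{G'}+x_e\E_{G'}^{uw}$, so
\begin{equation}
\label{eq.rec}
g_G(u,v)=\frac{g'(u,v)+x_eg'(w,v)}{1+x_eg'(u,w)}.
\end{equation}
The sign of a route does not depend on the ambient graph. So by induction the routes which avoid $e$ contribute $g'(u,v)$ to the sum. For all other routes, $e$ is the edge selected in rule (3).

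Fix the number $m\geq1$ of the traversals of $e$, and their directions. The pieces $p_0,\ldots,p_m$ then range independently over the routes of $G'$ with prescribed ends. The only restriction is that a piece between two traversals of opposite directions must be non-trivial, that is, a round trip. If there is such a piece, the total contribution is $0$ by (\ref{eq.round}). Two cases remain.
\begin{itemize}
\item All traversals go from $w$ to $u$. Then $p_0,\ldots,p_{m-1}$ go from $u$ to $w$, and $p_m$ goes from $u$ to $v$. The contribution is $(-x_eg'(u,w))^m\,g'(u,v)$.
\item All traversals go from $u$ to $w$. Then $p_0$ goes from $u$ to $u$, and the terms with non-trivial $p_0$ cancel by (\ref{eq.round}). The pieces $p_1,\ldots,p_{m-1}$ go from $w$ to $u$, and $p_m$ goes from $w$ to $v$. The contribution is $(-x_eg'(u,w))^{m-1}\,x_eg'(w,v)$.
\end{itemize}
Summing over $m$ we obtain the right-hand side of (\ref{eq.rec}).
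\end{proof}

\subsection{Proof of Theorem \ref{thm.fey}}
Fix an edge $e$, oriented from $u$ to $w$. Let $G_{<e}$ and $G_{\leq e}$ be the spanning subgraphs formed by the edges smaller than $e$ and by the edges not larger than $e$. Let $g'=g_{G_{<e}}$.

We form an auxiliary directed graph on the two vertices $u,w$. It has one arc for each non-trivial route $p$ of $G_{<e}$ with both ends in $\{u,w\}$. This arc stands for the walk ``$p$ followed by a traversal of $e$'', it has the same ends as that walk, and its weight is $-s_e(p)x^px_e$. Concatenation is a bijection from the closed walks of the auxiliary graph onto the reduced closed walks $\gamma$ of $G$ with largest edge $e$. It preserves aperiodicity, and the weight corresponding to $\gamma$ is $-\ep(\gamma)x^\gamma$.

The arcs from $u$ to $w$ come from the round trips at $u$, so their total weight is $0$ by (\ref{eq.round}). The same holds for the arcs from $w$ to $u$. The loops at $u$ come from the routes from $u$ to $w$, and the loops at $w$ from their reverses. By Proposition \ref{p.corr}, the loops at either vertex have total weight $-x_eg'(u,w)$. Theorem \ref{thm.ba} now gives
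$$
\bigl(1+x_eg'(u,w)\bigr)^2=\prod_\gamma\bigl(1+\ep(\gamma)x^\gamma\bigr),
$$
where $\gamma$ ranges over the aperiodic reduced closed walks with largest edge $e$, not identified with their reverses. By Observation \ref{o.rev}, each element of $\R(G)$ with largest edge $e$ appears here exactly twice. Taking the square root with constant term $1$ we get
$$
\prod_{\gamma\in\R(G)\text{ with largest edge }e}\bigl(1+\ep(\gamma)x^\gamma\bigr)=1+x_eg'(u,w)=\frac{\E_{G_{\leq e}}}{\E_{G_{<e}}}.
$$
The product of these identities over all edges telescopes to $\E_G$. \qed

\begin{proof}[Proof of Corollary \ref{cor.free}]
There are at most $2d(2d-1)^{l-1}$ translation classes of length $l$, so $\sum_\gamma|z|^{|\gamma|}$ converges. Each class has at most $N^d$ members in $G_N$. Hence the expansion of the product of Theorem \ref{thm.fey} for $G_N$ converges absolutely at $z$, and ordering it by degree shows that its value is $\E_{G_N}(z)$. Take logarithms and divide by $N^d$. Each fixed class has $(1-o(1))N^d$ members in $G_N$, and the formula follows by dominated convergence.
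\end{proof}

\section{A convergent product for linear codes}
\label{s.conv}

We adapt the previous section, with syndromes in place of pairs of vertices. Let $h_1,\ldots,h_n$ be the columns of $H$. For $J\subset\{1,\ldots,n\}$ and a column vector $b$, let $W_J(b)$ be the sum of $\prod_{i:\,c_i\neq0}x_{i,c_i}$ over all $c\in\BF_q^J$ with $\sum_{i\in J}c_ih_i=b$. Let $g_J(b)=W_J(b)/W_J(0)$. In this section $\alpha$ always ranges over $\BF_q\setminus\{0\}$. If $e\in J$ and $J'=J\setminus\{e\}$, then splitting the sums according to $c_e$ gives
\begin{equation}
\label{eq.rec2}
\frac{W_J(0)}{W_{J'}(0)}=1+\sum_\alpha x_{e,\alpha}g_{J'}(-\alpha h_e),\qquad
g_J(b)=\frac{g_{J'}(b)+\sum_\alpha x_{e,\alpha}g_{J'}(b-\alpha h_e)}{1+\sum_\alpha x_{e,\alpha}g_{J'}(-\alpha h_e)}.
\end{equation}

\subsection{Signs of words}
A {\em word over $J$} is a finite sequence $p$ of letters $(i,\alpha)$ with $i\in J$, and $x^p$ is the product of the corresponding variables. For $b\neq0$, among the rows $j$ of $H$ with $b_j\neq0$ take the first one which has the least number of non-zero entries in the columns from $J$. We call it the {\em pivot row}, and we denote that least number by $t(J,b)$.

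\begin{definition}
\label{def.word}
We define $s_{J,b}(p)\in\{-1,0,1\}$ for the words $p$ over $J$ by recursion on $|J|$.
\begin{enumerate}
\item $s_{J,0}(p)$ is $1$ for the empty word and $0$ for all other words.
\item If $b\neq0$, and either $p$ is empty or $t(J,b)=0$, then $s_{J,b}(p)=0$.
\item Otherwise let $e\in J$ be the first column with a non-zero entry in the pivot row, let $J'=J\setminus\{e\}$, and write $p=p_0(e,\alpha_1)p_1\cdots(e,\alpha_m)p_m$ with $m\geq0$ and with words $p_i$ over $J'$. Then
$$
s_{J,b}(p)=\begin{cases}
s_{J',b}(p_0)\prod_{i=1}^m\bigl(-s_{J',-\alpha_ih_e}(p_i)\bigr)&\text{if $p_0$ is non-empty,}\\[2pt]
s_{J',b-\alpha_1h_e}(p_1)\prod_{i=2}^m\bigl(-s_{J',-\alpha_ih_e}(p_i)\bigr)&\text{if $p_0$ is empty.}
\end{cases}
$$
\end{enumerate}
A closed walk $\gamma$ of Theorem \ref{thm.conv} is a cyclic word. Let $e$ be the largest coordinate which occurs in it, let $J=\{1,\ldots,e-1\}$, and write $\gamma=(e,\alpha_1)p_1\cdots(e,\alpha_m)p_m$ with words $p_i$ over $J$. We define
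$$
\ep_H(\gamma)=(-1)^{m-1}\prod_{i=1}^ms_{J,-\alpha_ih_e}(p_i).
$$
\end{definition}

The recursion has depth at most $n$, and on each level it treats at most $|\gamma|$ subwords of $\gamma$. So $\ep_H$ is computable in polynomial time.

\begin{proposition}
\label{p.word}
$g_J(b)=\sum_ps_{J,b}(p)x^p$, where $p$ ranges over the words over $J$.
\end{proposition}
\begin{proof}
Both sides are $1$ if $b=0$, and both are $0$ if $b\neq0$ and $t(J,b)=0$. Otherwise we use induction on $|J|$. Expand the denominator of the second formula in (\ref{eq.rec2}) as a geometric series. The two summands of the numerator then give the two cases of rule (3).
\end{proof}

\begin{proposition}
\label{p.bound}
Let $x$ satisfy (\ref{eq.rad}), and let $M_J(b)=\sum_p|s_{J,b}(p)x^p|$. If $b$ lies in the span of the columns $h_i$ with $i\notin J$, then $M_J(b)\leq1$.
\end{proposition}
\begin{proof}
Let $\theta=\pi/(4(r-1))$. We have $M_J(0)=1$. If $b\neq0$, then the pivot row has a non-zero entry outside $J$, and so $t:=t(J,b)\leq r-1$. It is therefore enough to prove $M_J(b)\leq\tan(t\theta)$, which we do by induction on $|J|$.

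If $t=0$ then $M_J(b)=0$. Otherwise take $e$ and $J'$ from rule (3). The vectors $b$, $-\alpha h_e$ and $b-\alpha h_e$ all lie in the span of the columns outside $J'$. The first two are non-zero in the pivot row of $(J,b)$, and this row has $t-1$ non-zero entries in $J'$. By induction, $M_{J'}(b)$ and $M_{J'}(-\alpha h_e)$ are at most $\tan((t-1)\theta)$, and $M_{J'}(b-\alpha h_e)\leq1$. Rule (3) gives
$$
M_J(b)\leq\bigl(\tan((t-1)\theta)+\tan\theta\bigr)\sum_{m\geq0}\bigl(\tan\theta\,\tan((t-1)\theta)\bigr)^m=\tan(t\theta),
$$
by the addition formula for the tangent.
\end{proof}

\subsection{Proof of Theorem \ref{thm.conv}}
Fix $e$ and let $J=\{1,\ldots,e-1\}$. We apply Theorem \ref{thm.ba} to a directed graph with one vertex, which has a loop of weight $-s_{J,-\alpha h_e}(p)x_{e,\alpha}x^p$ for each $\alpha$ and each word $p$ over $J$. Its aperiodic closed walks correspond to the aperiodic cyclic words $\gamma$ with largest coordinate $e$, and their weights are $-\ep_H(\gamma)x^\gamma$. By Proposition \ref{p.word} and (\ref{eq.rec2}), the product of $1+\ep_H(\gamma)x^\gamma$ over these $\gamma$ is
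$$
1+\sum_\alpha x_{e,\alpha}g_J(-\alpha h_e)=\frac{W_{J\cup\{e\}}(0)}{W_J(0)}.
$$
Multiplying over $e=1,\ldots,n$ we get the formal identity.

Let $\theta=\pi/(4(r-1))$ and $\rho=\tan\theta$; since $r\geq3$ we have $\rho<1$. Assume (\ref{eq.rad}). By Proposition \ref{p.bound}, the absolute values of the weights of the loops above sum to at most $\rho$. Hence $|\ep_H(\gamma)x^\gamma|<1$ for each $\gamma$, and
$$
\sum_\gamma|\ep_H(\gamma)x^\gamma|\leq n\sum_{m\geq1}\rho^m<\infty.
$$
So the product converges absolutely to a non-zero number. Ordering its expansion by degree shows that this number is $W_\CC(x)$.

It remains to prove optimality for $q=2$. An absolutely convergent product of factors $1\pm z^l$, $l\geq1$, does not vanish for $|z|<1$. So it suffices to find codes whose enumerators, with all variables equal to $z$, have zeros arbitrarily close to $z_0=\mathrm{i}\rho$.

Take one special coordinate and $N$ disjoint groups of $r-1$ further coordinates. For each group impose the parity check on the group together with the special coordinate. The rows have weight $r$, and the enumerator is $P(z)^N+zQ(z)^N$, where
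$$
P(z)=\frac{(1+z)^{r-1}+(1-z)^{r-1}}2,\qquad Q(z)=\frac{(1+z)^{r-1}-(1-z)^{r-1}}2.
$$
At $z=\mathrm{i}\tan\varphi$ we have $Q/P=\mathrm{i}\tan((r-1)\varphi)$. Let $U$ be an open disk centred at $z_0$ and so small that $zPQ$ has no zero in it. Then $U$ contains a point with $|Q/P|<1$ and a point with $|Q/P|>1$. If none of the enumerators had a zero in $U$, the holomorphic functions $z(Q/P)^N$ would omit the values $0$ and $-1$ on $U$. By Montel's theorem a subsequence would converge locally uniformly, either to a holomorphic function or to the constant $\infty$. But the sequence tends to $0$ at the first point and to $\infty$ at the second. This contradiction finishes the proof. \qed

\end{document}
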